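\documentclass[prd,aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Maximal Rate and Longitudinal Bands of the Resonant Amplification of Gauge Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a gauge field can be amplified by an oscillating charged scalar. For a class of potentials containing all positive combinations of powers between the quadratic and the quartic, we prove that the Floquet multiplier per zero crossing never exceeds $1+\sqrt2$. This holds for all three polarizations and for every coupling, wavenumber and amplitude. The constant is optimal for each potential, and the bound fails for a symmetry breaking potential. We also find when the longitudinal mode resonates. In the conformal quartic model it has infinitely many bands unless $g^2/\lambda=n(n+1)/2$, and then it has exactly $\lfloor (n-1)/2\rfloor$. It is therefore unstable for every coupling except $g^2/\lambda=1$ and $3$.
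\end{abstract}

\maketitle

\section{Introduction}

Parametric resonance (PR) driven by an oscillating scalar field is the basic mechanism of preheating \cite{pre}. Finelli and Gruppuso \cite{FG} showed that it also acts on gauge fields. In scalar electrodynamics the two transverse modes obey the equation of a conformally coupled scalar, and so inherit its instabilities. They left unsolved the equation for the third mode, the phase of the scalar, which in gauge invariant language is the longitudinal polarization.

The transverse growth rate is known in several regimes. At large coupling, scattering off parabolic barriers gives at most a factor $1+\sqrt2$ per zero crossing \cite{KLS,GKLS}. For the quartic potential there are exact results at zero momentum \cite{yoshida} and at the couplings $g^2/\lambda=n(n+1)/2$ \cite{GKLS,finkel}, and numerical charts show the same maximum at moderate coupling \cite{GKLS,frolov}. Rigorous estimates exist for the Lam\'e equation with modulus close to one \cite{volkmer}. Longitudinal Floquet charts were computed numerically by Lozanov and Amin \cite{LA}, and the two kinds of polarization have recently been compared in \cite{khan,KI}. To our knowledge, the value $1+\sqrt2$ has not been proved to be a bound at finite coupling and general momentum for any polarization, and the longitudinal bands have not been counted.

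In this paper we prove both results. The bound follows from an exact formula for the trace of the monodromy, in which a single angle has to be controlled. We control it by integrating along a path in the complex field plane.

\section{Scalar Electrodynamics}

We start from
\be
{\cal L}=-\tfrac14F_{\mu\nu}F^{\mu\nu}-(D_\mu\Phi)^*D^\mu\Phi-V,\qquad D_\mu=\nabla_\mu-igA_\mu ,
\ee
with $g>0$; our $g^2$ is $4\pi e^2$ in the units of \cite{FG}. The metric is $a^2(-d\eta^2+d{\bf x}^2)$ and a prime denotes $d/d\eta$. The condensate carries no charge, so $a\Phi=\rho(\eta)/\sqrt2$ with $\rho$ real. We set $m=g\rho$ and work to linear order in the fluctuations.

A transverse mode obeys $A''+(k^2+m^2)A=0$, and for it we put $E=A'$. For the longitudinal mode take $A_0=0$, $A_x={\cal A}(\eta)\cos kx$ and $\sqrt2\im(a\Phi)=\chi(\eta)\sin kx$. The field equations and the Gauss law are
\be
{\cal A}''=m(k\chi-m{\cal A}),\qquad
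\chi''=\frac{m''}{m}\chi-k(k\chi-m{\cal A}),\qquad
k{\cal A}'+m\chi'-m'\chi=0 .
\ee
Here we use the gauge invariant variables $E={\cal A}'$ and $A={\cal A}-k\chi/m$, as in \cite{LA}. Both polarizations then satisfy
\be
A'=\alpha E,\qquad E'=-\beta A,\qquad
(\alpha,\beta)=\begin{cases}(1,\;k^2+m^2)&\text{transverse},\\ (1+k^2/m^2,\;m^2)&\text{longitudinal}.\end{cases}
\label{sys}
\ee
The two systems coincide at $k=0$. The longitudinal singularity at $m=0$ is only apparent. Indeed $Y=mA$, which is proportional to the imaginary part of the scalar in the Coulomb gauge, obeys for $k>0$ the regular equation
\be
Y''-\frac{2mm'}{k^2+m^2}Y'+\Big[k^2+m^2-\frac{m''}{m}+\frac{2m'^2}{k^2+m^2}\Big]Y=0 .
\label{Y}
\ee

We write $V=U(z)$ with $z=\rho^2$ and $U(0)=0$. The background oscillates through zero with amplitude $\rho_0$:
\be
\rho'^2=v(\rho)^2,\qquad v^2=2[U(\rho_0^2)-U(\rho^2)],\qquad v_0\equiv v(0)>0 .
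\label{bg}
\ee
For the quartic potential this is exact in a radiation dominated universe. For other potentials it is the usual Floquet problem, in which the expansion is neglected. Let $T$ be the time between successive zeros, with $\rho(0)=0$ and $\rho(T/2)=\rho_0$. Let ${\cal M}$ be the transfer matrix of (\ref{sys}) from $-T/2$ to $T/2$, and $\Delta={\rm tr}\,{\cal M}$. The Floquet exponent $\mu_k\ge0$ is given by $2\cosh\mu_kT=\max(2,|\Delta|)$.

To carry the longitudinal mode through $\eta=0$, introduce the odd function
\be
h=\frac1{g^2}\Big[-\frac1{v_0\rho}+\int_0^\rho\Big(\frac1{v(r)}-\frac1{v_0}\Big)\frac{dr}{r^2}\Big],\qquad h'=\frac1{m^2},
\label{h}
\ee
and put $\hat A=A-k^2hE$. Then
\be
\hat A'=E+k^2hm^2(\hat A+k^2hE),\qquad E'=-m^2(\hat A+k^2hE).
\label{reg}
\ee
This system is traceless, and its coefficients are continuous at $\eta=0$ and polynomial in $k^2$. Since $mh$ is $C^1$, it gives the same continuation as (\ref{Y}). For transverse modes we set $\hat A=A$.

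Let $S\in SL(2,\mathbb R)$ map $(\hat A,E)$ at $\eta=0$ to $(A,E)$ at $\eta=T/2$. The symmetry under $\eta\to-\eta$ gives ${\cal M}=S\sigma S^{-1}\sigma$ with $\sigma={\rm diag}(-1,1)$. Hence
\be
\Delta=2(S_{11}S_{22}+S_{12}S_{21}),\qquad \Delta^2-4=16\,S_{11}S_{12}S_{21}S_{22}.
\label{DS}
\ee

For a complex solution define $P=-A\bar E$ and $\hat P=-\hat A\bar E$. In real time these have the same constant imaginary part.

\medskip\noindent{\bf Lemma.} {\em Suppose a solution has $P(T/2)\in i(0,\infty)$. Let $\gamma=\arg\hat P(0)\in(0,\pi)$ and $\vartheta=\arg[E(T/2)/E(0)]$. Then}
\be
\Delta=\frac{2\sin(\gamma-2\vartheta)}{\sin\gamma}.
\label{trace}
\ee

\noindent{\em Proof.} Normalize $E(0)=1$ and put $Z=\hat P(0)=-\hat A(0)$, $y=\im Z$. At $T/2$ we have $S_{22}-S_{21}Z=|E|e^{i\vartheta}$ and $S_{12}-S_{11}Z=-i|A|e^{i\vartheta}$, with $|AE|=y$. Since $S$ is real,
\[
yS_{11}=|A|\cos\vartheta,\quad yS_{21}=-|E|\sin\vartheta,\quad
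yS_{12}=|AZ|\cos(\vartheta-\gamma),\quad yS_{22}=-|EZ|\sin(\vartheta-\gamma).
\]
Substitution in (\ref{DS}) gives (\ref{trace}). $\square$

\medskip
To locate $\gamma$ we continue the solution to complex $\rho$, with $d\eta=d\rho/v$. Along any path, (\ref{sys}) gives
\be
-dP=|E|^2\,\alpha\,d\eta-|A|^2\,\overline{\beta\,d\eta}.
\label{green}
\ee
This is a form of Hille's Green transform \cite{hille}.

\section{The Maximal Growth Rate}

Let $Q$ be the open first quadrant of the $z$ plane. We consider two conditions on the potential.
\begin{itemize}
\item[(H1)] $U\in C^1[0,\infty)$ extends holomorphically to $\re z>0$, and $\im U>0$ in $Q$.
\item[(H2)] In addition, $0\le\arg[U(z)/z]\le\pi/2$ in $Q$.
\end{itemize}
Condition (H1) forces $dU/dz>0$ for $z>0$, so every amplitude gives a periodic motion. Both conditions hold for any finite sum
\be
V=\sum_j\lambda_j|\rho|^{p_j},\qquad \lambda_j>0,\quad 2\le p_j\le4 .
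\ee
Condition (H1) also covers flattened potentials such as $\ln(1+\rho^2/\Lambda^2)$ and $(1+\rho^2/\Lambda^2)^{p}-1$ with $0<p<1$.

\medskip\noindent{\bf Theorem 1.} {\em For all $g>0$, $k\ge0$ and $\rho_0>0$,
\be
\mu_kT\le\ln(1+\sqrt2).
\label{bound}
\ee
This holds for the transverse modes under (H1), and for the longitudinal mode under (H2). For each such potential, amplitude and polarization, the supremum of $\mu_kT$ over $g$ and $k>0$ equals $\ln(1+\sqrt2)$.}

\medskip
For example, the Mathieu equation $y''+(b-2c\cos2x)y=0$ has exponent at most $\ln(1+\sqrt2)/\pi\simeq0.281$ throughout the region $b\ge2|c|$.

Inequality (\ref{bound}) is equivalent to $|\Delta|\le2\sqrt2$. Define
\be
\zeta=e^{i\pi/4},\qquad \varphi=\arg\rho,\qquad {\cal C}=\{re^{i\psi}:\ r\ge0,\ \pi/4\le\psi\le3\pi/4\}.
\ee
By the Lemma, it suffices to find a solution with $P(T/2)\in i(0,\infty)$ and $\hat P(0)\in{\cal C}$. The cone ${\cal C}$ is convex and invariant under $w\to-\bar w$. By (\ref{green}), therefore,
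\be
\alpha\,d\eta\in{\cal C}\ \text{ and }\ \beta\,d\eta\in{\cal C}\quad\Longrightarrow\quad-dP\in{\cal C}.
\label{cone}
\ee

\medskip\noindent{\em Step 1: reduction to potentials that are quadratic at infinity.}
The map $\xi(z)=\epsilon+z/(1+\epsilon z)$ sends $\re z\ge0$ into a compact subset of $\re z>0$ and preserves the sign of $\im z$. With $W=U/z$, define
\be
U_\epsilon=U(\xi)-U(\epsilon)+\epsilon z\quad\text{under (H1)},\qquad U_\epsilon=zW(\xi)\quad\text{under (H2)}.
\ee
In each case $U_\epsilon$ satisfies the same condition as $U$ and is holomorphic near $\re z\ge0$. At infinity it equals $\Omega^2z/2+O(1)$ for some $\Omega>0$. It takes no positive value on the positive imaginary axis, where $\im U_\epsilon>0$ in the first case and $\re U_\epsilon\le0$ in the second.

As $\epsilon\to0$, $U_\epsilon\to U$ in $C^1$ on bounded intervals of $[0,\infty)$. In the second case this uses that $zW_z=U_z-W$ is continuous and vanishes at $0$, and that $0\le z\xi_z/\xi\le1$. So $T$ converges, and the coefficients of the transverse equation and of (\ref{Y}) converge uniformly. Hence $\Delta$ converges, and it suffices to prove the bound for $U_\epsilon$. We drop the subscript in Steps 2--4.

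In the sector $0\le\varphi\le\pi/4$, the function $v$ is now continuous, holomorphic inside, and vanishes only at $\rho_0$. It satisfies
\be
-\pi/2\le\arg v\le0,\qquad v=-i\Omega\rho\,[1+o(1)]\quad(\rho\to\infty).
\label{v}
\ee
Since $1/v$ is integrable at $\rho_0$, every solution $(\hat A,E)$ is single valued and continuous on the closed sector.

\medskip\noindent{\em Step 2: the path.}
Define a curve $\Gamma_1$, starting at $\rho=0$ and parametrized by $\tau\ge0$, by
\be
m^2d\eta=\zeta^3d\tau,\qquad\text{that is,}\qquad \frac{d(\rho^3)}{d\tau}=\frac{3\zeta^3v}{g^2}.
\label{path}
\ee
As a function of $\rho^3\in{\cal C}$, the right side is continuous and grows sublinearly. By (\ref{v}) it takes values in ${\cal C}$ and is bounded away from zero. The Euler polygons thus stay in ${\cal C}$, and Peano's construction gives a solution for all $\tau\ge0$ which tends to infinity. On it $\pi/12\le\varphi\le\pi/4$, and
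\be
\arg d\eta=\frac{3\pi}4-2\varphi,\qquad \arg\frac{d\eta}{m^2}=\frac{3\pi}4-4\varphi .
\label{args}
\ee
Near the origin $v=v_0+O(\rho^2)$, so $\varphi=\pi/4+O(|\rho|^2)$. At infinity $dz/d\tau=2\zeta^3v/(g^2\rho)\to2\zeta\Omega/g^2$, so $\varphi\to\pi/8$.

Stop $\Gamma_1$ at a distant point $\rho_1$. From there follow the spiral $\Gamma_2$ given by $\rho=\rho_1\exp(re^{-i\pi/8})$, $r\ge0$, until it meets the real axis at $\rho_*>\rho_0$. As $\rho_1\to\infty$ we have, uniformly on $\Gamma_2$,
\[
\arg d\eta=3\pi/8+o(1),\qquad 0\le\arg m^2\le\pi/4+o(1),\qquad k^2/m^2=o(1).
\]
We fix $\rho_1$ so large that $\alpha\,d\eta$ and $\beta\,d\eta$ lie in ${\cal C}$ on $\Gamma_2$, for both polarizations.

Now choose the solution with $A(\rho_*)=0$ and $E(\rho_*)=1$. On the real segment from $\rho_0$ to $\rho_*$, the coefficients $\alpha,\beta$ are positive and $d\eta$ is positive imaginary. So (\ref{green}) gives $P(T/2)\in i(0,\infty)$, as the Lemma requires. Integrating (\ref{cone}) along $\Gamma_2$ gives $P(\rho_1)\in{\cal C}$.

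\medskip\noindent{\em Step 3: transverse modes.}
On $\Gamma_1$ both $d\eta$ and $m^2d\eta$ lie in ${\cal C}$, and hence so does $(k^2+m^2)d\eta$. By (\ref{cone}), $P(0)\in{\cal C}$. This proves the transverse bound.

\medskip\noindent{\em Step 4: the longitudinal mode.}
Here $d\eta/m^2$ leaves the cone, and we need (H2). We first show that
\be
K\equiv\im(\bar\zeta h)\ge0\quad\text{on }\Gamma_1 .
\label{K}
\ee
By (H2), $2\varphi\le\arg U\le\pi$. Subtracting the positive number $U(\rho_0^2)$ preserves these inequalities, so
\be
\varphi-\pi/2\le\arg v\le0 .
\label{v2}
\ee
It follows that $dz/d\tau=2\zeta^3v/(g^2\rho)\in{\cal C}$. Thus $z\in{\cal C}$, and $\varphi\ge\pi/8$ on $\Gamma_1$.

Along an outgoing ray with $\pi/8\le\varphi\le\pi/4$, (\ref{v2}) gives
\[
\arg(\bar\zeta\,dh)=-\pi/4-\varphi-\arg v\in[-\pi/2,0].
\]
So $K$ does not increase along such rays. Since $dh/d\rho=O(\rho^{-3})$, its limit at infinity is independent of the direction. Evaluating (\ref{h}) on the ray $\rho=\zeta r$,
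\be
K(\infty)=\frac1{g^2}\int_0^\infty\re\Big(\frac1{v_0}-\frac1{v(\zeta r)}\Big)\frac{dr}{r^2}.
\ee
On that ray $\re U\le0$, so $|v|^2\ge\re v^2\ge v_0^2$ and $K(\infty)\ge0$. This proves (\ref{K}).

On $\Gamma_1$ define
\be
I_1=\re(\bar\zeta P),\qquad I_2=\im(\bar\zeta\hat P)=\im(\bar\zeta P)+k^2K|E|^2 .
\ee
Equations (\ref{sys}), (\ref{green}) and (\ref{path}) give
\[
-\bar\zeta\,dP=|A|^2d\tau+|E|^2\bar\zeta\,(d\eta+k^2dh),\qquad d|E|^2=-2I_1\,d\tau .
\]
The terms containing $dK$ cancel in $dI_2$, and we obtain
\begin{align}
-dI_1&=|A|^2d\tau+|E|^2\re(\bar\zeta\,d\eta)+k^2|E|^2\re(\bar\zeta\,d\eta/m^2),\label{I1}\\
-dI_2&=|E|^2\im(\bar\zeta\,d\eta)+2k^2KI_1\,d\tau .\label{I2}
\end{align}
At $\rho_1$ both $I_1$ and $I_2$ are nonnegative, because $P(\rho_1)\in{\cal C}$ and $K\ge0$. By (\ref{args}) every term on the right of (\ref{I1}) is nonnegative, so $I_1\ge0$ on all of $\Gamma_1$. Then the right side of (\ref{I2}) is nonnegative too, and $I_2\ge0$ on $\Gamma_1$.

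Finally, $\varphi=\pi/4+O(|\rho|^2)$ implies $\re(\bar\zeta h)=O(|\rho|)$ on $\Gamma_1$. So $I_1+iI_2\to\bar\zeta\hat P(0)$ at the origin, and $\hat P(0)\in{\cal C}$. This proves the longitudinal bound.

\medskip\noindent{\em Step 5: optimality.}
This is the broad resonance limit of \cite{KLS}, for which we supply an error estimate. Return to the original potential and take $k=0$. On $(0,T/2]$ put $\theta=\int_0^\eta m\,d\eta$ and $\delta=m'/(2m^2)$. Since $m$ is increasing and concave, $\delta$ decreases and $0\le\delta\le1/(4\theta)$. For a real solution,
\[
\psi=e^{i\theta}(m^{1/2}A+im^{-1/2}E)\quad\text{obeys}\quad d\psi/d\theta=\delta\,e^{2i\theta}\bar\psi .
\]
One integration by parts shows that $\psi$ is constant for $\theta\ge L\gg1$, up to a relative error $O(1/L)$ uniform in $g$.

For $\theta\le L$ and $g\to\infty$, the equation in the variable $x=(gv_0)^{1/2}\eta$ tends to $A_{xx}+x^2A=0$. Its even and odd solutions are $\theta^{1/4}J_{\mp1/4}(\theta)$, with asymptotic phases $\theta-\pi/8$ and $\theta-3\pi/8$. We insert these in (\ref{DS}), use $\det S=1$, and let first $g$ and then $L$ tend to infinity. The result is
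\be
\Delta=2\sqrt2\,\cos\Big(g\int_0^T\rho\,d\eta\Big)+o(1).
\ee
For both polarizations $\Delta$ is continuous at $k=0$, by (\ref{reg}). This completes the proof of Theorem 1. $\square$

\section{Quartic and Symmetry Breaking Potentials}

We now specialize to the renormalizable potential
\be
V=\tfrac12M^2\rho^2+\tfrac14\lambda\rho^4,
\label{ren}
\ee
and put $q=g^2/\lambda$ when $\lambda>0$. Theorem 1 applies for $M^2\ge0$. The massless case is exactly the borderline.

\medskip\noindent{\bf Theorem 2.} {\em Let $\lambda>0$.

(i) If $M^2=0$, equality holds in (\ref{bound}) if and only if $k=0$ and $q=2j^2-1/8$ with $j=1,2,\dots$

(ii) If $M^2<0$, then for every amplitude at which $\rho$ crosses zero, (\ref{bound}) fails for all polarizations at suitable $g$ and all sufficiently small $k$.}

\medskip\noindent{\em Proof.} The point $z=\infty$ is a regular singular point. For each polarization there is a Frobenius solution with
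\be
E=O(|z|^{p}),\qquad A=O(|z|^{p-1/2}),\qquad p=\tfrac14\big(1-\sqrt{1+8q}\big)<0 .
\ee
We continue it through $\im z>0$, where there are no singularities. It has $P\to0$ at infinity, and integrating (\ref{green}) over $\rho>\rho_0$ gives $P(T/2)\in i(0,\infty)$.

(i) The curve (\ref{path}) is the ray $\varphi=\pi/4$, on which $v\ge v_0$ is real, $\bar\zeta\,d\eta>0$, and $K>0$ by (\ref{h}). Let $k>0$. For a transverse mode, (\ref{green}) then has positive components along both $\zeta$ and $\zeta^3$. For the longitudinal mode, $I_1$ and $I_2$ vanish at infinity, and (\ref{I1}), (\ref{I2}) make both positive at the origin. In either case $\pi/4<\gamma<3\pi/4$, so $|\Delta|<2\sqrt2$. At $k=0$ we use Yoshida's exact result \cite{yoshida}, which in our notation reads $\Delta=2\sqrt2\cos(\pi\sqrt{1+8q}/4)$. It gives the stated couplings.

(ii) Take $k=0$ and the path $\rho\,d\eta=i\,dy$, $y\ge0$. Explicitly,
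\be
z=\frac{M^2}{\lambda}(\cosh\omega y-1)+\frac{2iv_0}{\omega}\sinh\omega y,\qquad\omega=\sqrt{2\lambda}.
\ee
It runs to infinity inside the open second quadrant, so $0<\arg d\eta<\pi/4$. On it (\ref{green}) becomes $-dP=(|E|^2+|mA|^2)d\eta$. Hence $0<\gamma<\pi/4$ for every $g$.

In real time $(\arg E)'=\beta\im P/|E|^2\ge0$. By Sturm comparison, the number of zeros of $\im E$ in $(0,T/2)$ diverges as $g\to\infty$, and therefore so does $\vartheta$. Both $\gamma$ and $\vartheta$ are continuous in $g$, so $|\sin(\gamma-2\vartheta)|=1$ for an unbounded set of couplings. At these couplings (\ref{trace}) gives $|\Delta|=2/\sin\gamma>2\sqrt2$. Continuity in $k$ completes the proof. $\square$

\section{Longitudinal Resonance Bands}

By a band we mean a maximal interval of $k>0$ on which $\mu_k>0$.

\medskip\noindent{\bf Theorem 3.} {\em Let $\rho$ oscillate through zero in the potential (\ref{ren}), with $\lambda\ge0$.

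(i) The longitudinal mode has infinitely many bands, except possibly when $\lambda>0$ and $q=n(n+1)/2$ for an integer $n\ge1$.

(ii) If $M^2=0$ and $q=n(n+1)/2$, it has exactly $\lfloor(n-1)/2\rfloor$ bands. In terms of $s=k^2/(\lambda\rho_0^2)$, they are the intervals on which the rational function $f(s)$ of Eq.~(\ref{f}) is negative.}

\medskip
Part (i) is an analogue of Ince's theorem on the coexistence of periodic Mathieu functions \cite{MW}. Part (ii) uses Hermite's method of products, which was applied to the transverse equation in \cite{GKLS}.

With $F(z)=v^2=v_0^2-M^2z-\lambda z^2/2$, the longitudinal system becomes
\be
4zF\,E_{zz}+2(zF_z-F)E_z+(k^2+g^2z)E=0 .
\label{heun}
\ee
The exponents are $0,3/2$ at $z=0$, and $0,1/2$ at each zero of $F$. Let $E_e=1+O(z)$ and $E_o=z^{3/2}[1+O(z)]$ be the solutions even and odd in $\eta$. The first column of $S$ corresponds to a multiple of $E_o$, and the second to $E_e$.

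\medskip\noindent{\em Proof of (i).} The function $u=E/\rho$ satisfies
\be
-u''+\Big(\frac{2\rho'^2}{\rho^2}-\frac{\rho''}{\rho}-m^2\Big)u=k^2u .
\label{u}
\ee
On $(0,T/2)$ the potential is $2/\eta^2$ plus a bounded function. The zeros of $S_{21}$ in $k^2$ are the Dirichlet eigenvalues on this interval, so they form a sequence tending to $+\infty$. Writing $\partial=\partial/\partial k^2$, we have $(A\,\partial E-E\,\partial A)'=-E^2/m^2$. At such a zero this gives
\[
S_{11}\,\partial S_{21}=-\int_0^{T/2}\frac{E^2}{m^2}\,d\eta\ne0 ,
\]
so the zero is simple. There also $S_{11}S_{22}=1$. By (\ref{DS}), $\Delta^2-4$ changes sign at each of these zeros unless $S_{12}$ vanishes too.

Suppose then that $S_{21}=S_{12}=0$. At the points $(0,\rho_0^2)$, the solution $E_o$ has exponents $(3/2,1/2)$, while $E_e$ is holomorphic in $z$ at both. So every solution is single valued around the segment $[0,\rho_0^2]$.

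If $\lambda>0$, the remaining singular points are infinity and the negative zero of $F$. The monodromy at the latter has eigenvalues $1$ and $-1$, so the same holds at infinity. The difference of exponents there, $\sqrt{1+8q}/2$, must then be half an odd integer. This means $q=n(n+1)/2$.

If $\lambda=0$, there is no other finite singular point, so every solution is even in $\rho$ near infinity. But $\rho=\infty$ is an irregular point of rank one. There is then a solution asymptotic to a power of $\rho$ times $e^{-g\rho/M}$ on closed subsectors of $|\arg\rho|<3\pi/2$ \cite{olver}. This solution is not even, which is a contradiction. $\square$

\medskip\noindent{\em Proof of (ii).} Rescale so that $\lambda=\rho_0=1$. Then $F=(1-z^2)/2$, and (\ref{u}) becomes
\be
u''+{\cal Q}u=0,\qquad{\cal Q}=s+qz-1/z .
\ee
This is a Darboux--Treibich--Verdier equation with indices $(n,0,0,1)$. Such equations have finitely many gaps, and for these indices some band edges are known to be complex \cite{CFL}. We count the real bands directly.

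Quadratic forms in the solutions $u$ are exactly the solutions of $G'''+4{\cal Q}G'+2{\cal Q}'G=0$. For $G=\sum c_jz^j$ this equation reads
\be
d_jc_{j+1}+4js\,c_j+b_jc_{j-1}=0,\qquad
d_j=(2j+1)(j-1)(j+2),\quad b_j=(2j-1)[2q-j(j-1)].
\ee
Since $b_{n+1}=0$, we may take $c_n=1$ and $c_j=0$ for $j>n$, and solve downwards. The equations with $j=1,0$ give $c_0=-2sc_1/q$ and $c_{-1}=-c_1/q$. Those with $j\le-1$ then hold with $c_j=0$ for all $j\le-2$. So $zG$ is a nonzero polynomial in $z$, and has period $T$.

The ratios $r_j=-c_j/c_{j-1}$ obey
\be
r_{n+1}=0,\qquad r_j=\frac{b_j}{4js-d_jr_{j+1}}\qquad(2\le j\le n),
\label{cf}
\ee
with $b_j,d_j>0$. Suppose $r_{j+1}$ is an odd function of $s$ and a sum of $l$ simple real poles with positive residues. Then the denominator in (\ref{cf}) increases between its poles and has exactly $l+1$ zeros, all real and simple. So $r_j$ has the same form, with $l+1$ poles. By induction,
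\be
r_2=\sum_{i=1}^{n-1}\frac{w_i}{s-s_i},\qquad w_i>0,\qquad\sum_iw_i=\frac{b_2}{8}=\frac34(q-1).
\label{pf}
\ee
The $s_i$ are distinct and symmetric about $0$. They are all the zeros of $c_1$, which has degree $n-1$ in $s$.

From (\ref{heun}) we find
\[
E_e=1+sz-\tfrac12(s^2+q)z^2+\tfrac1{18}s(s^2-q+2)z^3+\dots
\]
The coefficient of $z^3$ in $E_e^2$ is therefore $-\tfrac29s(4s^2+5q-1)$. Since $zG$ is even in $\eta$, it contains no term $E_eE_o$. For $c_1\ne0$, comparing the coefficients of $z^0$ and $z^3$ gives
\be
zG=c_{-1}\,(E_e^2+fE_o^2),\qquad f(s)=\tfrac29\,s\,(4s^2+5q-1)+q\,r_2(s).
\label{f}
\ee
The monodromy has determinant one and preserves this quadratic form. If $f>0$ it is a rotation, so $\mu_k=0$. If $f=0$ or $c_1=0$, one solution has a periodic square, and again $\mu_k=0$. If $f<0$ the monodromy lies in $SO(1,1)$, so $\mu_k>0$ unless ${\cal M}=\pm1$.

We now exclude ${\cal M}=\pm1$ when $f<0$. Consider the eigenvalue problem (\ref{u}) on $(0,T)$, with $u$ vanishing at both ends. Its $j$th eigenfunction has $j-1$ interior zeros. At $s=s_i$ we have $E_o^2\propto z^3R(z)$ with $\deg R=n-2$, so $s_i$ is an eigenvalue. A zero of $R$ in $(0,1)$ is double and gives two zeros in $\eta$, and a zero at $z=1$ gives one. The eigenfunction thus has at most $n-2$ interior zeros, and the $s_i$ are the lowest $n-1$ eigenvalues. If ${\cal M}=\pm1$ at some $s>0$, then $s$ is an eigenvalue. It is either one of the $s_i$ or larger than all of them, and in the second case $f>0$. The bands are therefore exactly the intervals where $f<0$.

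To count them put $x=s^2$. Since $r_2$ is odd,
\be
\frac fs=N(x)\equiv\frac29(4x+5q-1)+q\sum_i\frac{w_i}{x-s_i^2}.
\ee
For $n=1$ the sum is empty and $N>0$. For $n\ge2$, at a positive zero of $N$ the Cauchy--Schwarz inequality and (\ref{pf}) give
\be
\frac{dN}{dx}=\frac89-q\sum_i\frac{w_i}{(x-s_i^2)^2}
\le\frac89-\frac{16\,(4x+5q-1)^2}{243\,q(q-1)}<\frac89-\frac{400}{243}<0 .
\ee
So $N$ can cross zero only downwards. It tends to $-\infty$ on the left of each positive pole and to $+\infty$ on the right, and it is positive beyond the last pole. There is thus exactly one band for each positive $s_i$, with upper edge $s_i$. The number of positive $s_i$ is $\lfloor(n-1)/2\rfloor$. $\square$

\medskip
In the conformal model the longitudinal resonance therefore disappears only at $q=1$ and $q=3$, where the transverse modes still have one band \cite{GKLS}. At $q=6$,
\be
f=\frac{32\,s\,(s^2-4)(s^2+5)}{9\,(4s^2-25)},
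\ee
and the only longitudinal band is $2<k^2/(\lambda\rho_0^2)<5/2$.

\section{Expansion, Plasma Effects and Magnetic Fields}

For the quartic potential the exact background equation is $\rho''+\lambda\rho^3=(a''/a)\rho$. Suppose that $a''/a$ tends to zero and is absolutely integrable at late times. The energy ${\cal E}=\rho'^2/2+\lambda\rho^4/4$ obeys $|{\cal E}'|\le{\rm const}\,|a''/a|(1+{\cal E})$, so it has a limit, which we assume is nonzero. The transfer matrices between successive turning points then converge to the matrix ${\cal M}$ of the limiting amplitude.

In a suitable norm $\|{\cal M}\|$ is arbitrarily close to $e^{\mu_kT}$, so no solution has a growth exponent above $\mu_k$. If $\mu_k>0$, a narrow cone about the expanding eigenvector is eventually invariant, and solutions in it have exponent $\mu_k$. The results above thus give the late-time exponents of the linear theory in the expanding universe. With $T\simeq3.708/(\sqrt\lambda\rho_0)$, no polarization has an exponent above $0.2377\sqrt\lambda\rho_0$.

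The plasma terms discussed in \cite{FG} can be included for the transverse modes. A constant comoving thermal mass only increases $k^2$, so (\ref{bound}) still holds. A constant Ohmic term $2\Sigma A'$ is removed by extracting a factor $e^{-\Sigma\eta}$, which replaces $k^2$ by $k^2-\Sigma^2$. By Theorem 1, some mode with $k\ge\Sigma$ grows exponentially for some coupling if and only if
\be
\Sigma T<\ln(1+\sqrt2).
\ee
This argument does not cover $k<\Sigma$.

The comoving magnetic field of a transverse mode is $kA$. The magnetic energy of a Floquet mode therefore grows by at most $3+2\sqrt2$ per zero crossing. For such a mode, the factor $10^{12}$ used in \cite{FG} requires at least sixteen crossings, however large the charge.

\section{Conclusions}

For potentials between the quadratic and the quartic, resonant amplification in scalar electrodynamics has a sharp maximal rate of $1+\sqrt2$ per zero crossing, common to all three polarizations. The broad resonance value is thus a true bound at every coupling. Among the potentials (\ref{ren}) it holds precisely when $M^2\ge0$. The transverse result applies equally to preheating into a scalar with a biquadratic coupling.

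The longitudinal mode resonates at every coupling for a quadratic potential, and at all but two couplings for a quartic one. In the quartic model its bands are given explicitly by (\ref{f}) whenever they are finite in number.

These results concern the linear stage and the coupling to a charged scalar. They do not address backreaction or the axion coupling, and they do not raise the small estimates of the large scale magnetic seed found in \cite{FG,LA}.

\begin{thebibliography}{99}

\bibitem{pre} J. Traschen and R. Brandenberger, Phys. Rev. D {\bf 42}, 2491 (1990); L. Kofman, A. Linde, and A. Starobinsky, Phys. Rev. Lett. {\bf 73}, 3195 (1994).

\bibitem{FG} F. Finelli and A. Gruppuso, {\em Resonant amplification of gauge fields in expanding universe}, Phys. Lett. B {\bf 502}, 216 (2001).

\bibitem{KLS} L. Kofman, A. Linde, and A. Starobinsky, Phys. Rev. D {\bf 56}, 3258 (1997).

\bibitem{GKLS} P. Greene, L. Kofman, A. Linde, and A. Starobinsky, Phys. Rev. D {\bf 56}, 6175 (1997).

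\bibitem{yoshida} H. Yoshida, Celest. Mech. {\bf 32}, 73 (1984).

\bibitem{finkel} F. Finkel, A. Gonz\'alez-L\'opez, A. L. Maroto, and M. A. Rodr\'{\i}guez, hep-ph/0006117.

\bibitem{frolov} A. V. Frolov, arXiv:1004.3559.

\bibitem{volkmer} H. Volkmer, SIGMA {\bf 20}, 021 (2024).

\bibitem{LA} K. D. Lozanov and M. A. Amin, arXiv:1603.05663.

\bibitem{khan} I. Khan, S. Capozziello, G. Mustafa, N. Ullah, and F. Atamurotov, arXiv:2607.05309.

\bibitem{KI} Y. Kitadono and T. Inagaki, arXiv:2608.19855.

\bibitem{hille} E. Hille, {\em Ordinary Differential Equations in the Complex Domain} (Wiley, 1976).

\bibitem{MW} W. Magnus and S. Winkler, {\em Hill's Equation} (Interscience, 1966).

\bibitem{olver} F. W. J. Olver, {\em Asymptotics and Special Functions} (Academic Press, 1974), Chapter 7.

\bibitem{CFL} Z. Chen, E. Fu, and C.-S. Lin, arXiv:2001.11244, Theorem 1.1 and references therein.

\end{thebibliography}
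\end{document}
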